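\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scV}{\mathcal{V}}
\newcommand{\hor}{\mathrm{hor}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
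\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Optimal symplectic connections and semistability]{A short proof that optimal symplectic connections imply semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dervan and Sektnan proved that a polarised fibration with an optimal symplectic connection is semistable, and more generally that degenerations of the fibration bound the optimal symplectic connection operator from below. We give a short proof of both results. The main obstacle is a term in the scalar curvature which comes from the base and is not controlled by the equation. We show that one application of Stokes' theorem both removes this term and replaces all analysis on the central fibre of the degeneration. The Bergman kernel expansion is then needed only for one metric at a time.
\end{abstract}

\maketitle

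\section{Introduction}

A vector bundle with a Hermite--Einstein metric is slope semistable \cite{kobayashi}. Both sides of this implication can be read on the projectivisation of the bundle. There a hermitian metric becomes a family of Fubini--Study metrics on the fibres, and a subsheaf becomes a degeneration of the total space which leaves the base fixed. The K\"ahler metric on the base is arbitrary, and its curvature plays no part.

Dervan and Sektnan extended this picture to smooth polarised fibrations
$$\pi:(X,H)\to(B,L)$$
whose fibres carry constant scalar curvature K\"ahler (cscK) metrics \cite{DS-osc,DS}. The role of a Hermite--Einstein metric is taken by an \emph{optimal symplectic connection}, which is a fibrewise cscK metric $\omega_X\in c_1(H)$ solving an equation written $p(\eta)=0$. The role of a subsheaf is taken by a \emph{fibration degeneration} $(\X,\H)$. The purpose of this note is to give a simpler proof of their theorem relating the two.

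\subsection{Semistability of fibrations}
Let $n$ be the dimension of $B$ and $m$ that of the fibres. For large $j$, a fibration degeneration is a test configuration for $(X,jL+H)$, with Donaldson--Futaki invariant
\begin{equation}\label{eq:DF-expansion}
\DF(\X,jL+\H)=j^n\W_0(\X,\H)+j^{n-1}\W_1(\X,\H)+O(j^{n-2}).
\end{equation}
The fibration is \emph{semistable} if every fibration degeneration has either $\W_0>0$, or $\W_0=0$ and $\W_1\geq0$. The results to be proved are Theorems 1.1 and 1.2 of \cite{DS}. The definitions are recalled in Section \ref{sec:setup}.

\begin{theorem}[Dervan--Sektnan]\label{thm:semistable}
Every fibration carrying an optimal symplectic connection is semistable.
\end{theorem}

\begin{theorem}[Dervan--Sektnan]\label{thm:bound}
For each fibration degeneration $(\X,\H)$ and all $j\gg0$, every fibrewise cscK metric $\omega_X\in c_1(H)$ satisfies
$$\|(\X,\H)\|_\infty\,\|p(\eta)\|_1\ \geq\ -2\,m!\,n!\,\bigl(j\W_0(\X,\H)+\W_1(\X,\H)\bigr).$$
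\end{theorem}

The statement in \cite{DS} omits the factor $2\,m!\,n!$, which only strengthens the bound. It is written there with infima over metrics and over degenerations. The threshold for $j$ is independent of the metric, and is irrelevant when $\W_0=0$. In general it depends on the degeneration, as in the proof in \cite{DS}, which fixes the degeneration first. Example \ref{ex:threshold} shows that this dependence cannot be removed.

\subsection{The contribution of the base}
Both the original proof and ours follow Donaldson's method for bounding the Calabi functional \cite{donaldson}. It is applied to K\"ahler metrics $\xi_j\in c_1(jL+H)$ with scalar curvature
$$S(\xi_j)=\mathrm{const}+j^{-1}\bigl(p(\eta)+f\bigr)+O(j^{-2}),\qquad f\in C^\infty(B).$$
The method bounds $-\DF$ by the integral of $S(\xi_j)$ against a Hamiltonian of the degeneration. The difficulty is that $f$ appears at the same order as $p(\eta)$, and need not be small.

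In \cite{DS}, the function $f$ is described through the Weil--Petersson form, and then written, up to a constant, as the trace of an auxiliary K\"ahler metric on $B$. Its contribution is bounded by a J-weight, using an extension of the inequality of Lejmi--Sz\'ekelyhidi \cite{LS} to semipositive forms, and the J-weight is then shown to be of lower order. The argument also uses projective embeddings and Bergman kernel expansions in two large parameters, and equivariant Chern--Weil theory on the singular central fibre.

We replace these steps by the following observation. Only $f$ modulo constants matters, so we may assume $f\geq0$. Then $f\omega_B^n$ is a semipositive form, and it is \emph{closed} because it has top degree on $B$. Stokes' theorem therefore bounds the contribution of $f$ by an intersection number, which sees only the average of $f$. So $f$ does no more harm than a constant. The same application of Stokes' theorem, with $1$ in place of $f\omega_B^n$, gives the inequality on which Donaldson's method rests. Both statements are in Lemma \ref{lem:stokes}.

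No result of \cite{DS} is used. From analysis we quote only the Bergman kernel expansion of a fixed metric, and two textbook facts about elliptic operators stated in Section \ref{sec:osc}.

\subsection{Earlier work}
To our knowledge, \cite{DS} contains the only previous proof covering all fibration degenerations. Hallam used geodesics to prove polystability with respect to the smaller class of product-type degenerations \cite{hallam}. Hattori observed that semistability, even in his stronger sense, follows from the existence theorem of \cite{DS-osc} if the base is assumed to carry a twisted cscK metric \cite[Section 1]{hattori}. Local converses are due to Ortu \cite{ortu} and Ortu--Sektnan \cite{OS}.

Several of our ingredients are known, although we include their proofs. The metrics $\xi_j$ are those of \cite{DS-osc}, which builds on work of Fine \cite{fine}. The choice of orthonormal basis and the use of the Bergman kernel are Donaldson's. Part (i) of Lemma \ref{lem:stokes} is also in \cite{donaldson}, and goes back to Zhang \cite{zhang}, Luo \cite{luo} and Wang \cite{wang}. The integration by parts in its proof is of the kind used by Phong--Sturm for Bergman rays \cite{PS}. The case $f=1$ of part (ii) is essentially the moment map inequality of \cite[Section 3]{DS}, which is not used in the proof of semistability there. What we add is the freedom to insert the weight $f$, and its use to eliminate the base term.

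\subsubsection*{Outline} Section \ref{sec:setup} gives the definitions and constructs the metrics $\xi_j$. Section \ref{sec:proof} proves the two theorems.

\subsection*{Notation}
As in \cite{DS}, $\pi$ is a holomorphic submersion of smooth complex projective varieties with connected fibres $X_b$, the bundle $L$ is ample, $H$ is relatively ample, and $\dim\Aut(X_b,H_b)$ is independent of $b$. We fix a K\"ahler metric $\omega_B\in c_1(L)$, put $N=m+n$, write line bundles additively and omit pullbacks. We take $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$, $\Ric\omega=-dd^c\log\det\omega$ and $S(\omega)=\Lambda_\omega\Ric\omega$, where $\Lambda_\omega$ is the trace.

\section{Metrics and degenerations}\label{sec:setup}

\subsection{Optimal symplectic connections}\label{sec:osc}
Let $\omega_X\in c_1(H)$ be a fibrewise cscK metric, that is, a closed real $(1,1)$-form whose restrictions $\omega_b$ to the fibres are cscK. Their scalar curvature $S_0$ is topological, so is independent of $b$. Write $\scV=\ker d\pi$, and call its $\omega_X$-orthogonal complement horizontal. We denote the horizontal part of a form $\alpha$ by $\alpha_{\hor}$, the trace of that part with respect to $\omega_B$ by $\Lambda_B\alpha$, and the trace along the fibres by $\Lambda_{\scV}\alpha$. The vertical Laplacian is $\Delta_{\scV}=-\Lambda_{\scV}dd^c$.

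Let $\rho$ be the curvature of the metric on $\det\scV$ induced by $\omega_X$. Let $\mu^*F$ be the curvature of the horizontal distribution, viewed as a two-form on $B$ with values in fibrewise Hamiltonians of mean zero. Thus if $a_1,a_2$ are horizontal lifts of coordinate vector fields, $\mu^*F(a_1,a_2)$ is the Hamiltonian of $[a_1,a_2]$. For vertical $V$, the equation $d\omega_X(a_1,a_2,V)=0$ reads $\omega_X([a_1,a_2],V)=V(\omega_X(a_1,a_2))$. Hence $\mu^*F$ and $(\omega_X)_{\hor}$ differ by a form on $B$, and we may set
\begin{equation}\label{eq:eta}
\eta=\Lambda_B\rho+\Delta_{\scV}\Lambda_B\mu^*F=\Lambda_B\rho+\Delta_{\scV}\Lambda_B\omega_X.
\end{equation}
Our signs and factors of $2\pi$ are those for which $\eta$ is the term occurring in the expansion of the scalar curvature, as it is in \cite[Section 2.1]{DS}.

Let $E_b$ be the space of real functions of mean zero on $X_b$ which satisfy $\bar\partial\nabla^{1,0}\phi=0$. By the assumption on $\Aut(X_b,H_b)$, its dimension is independent of $b$. Let $p$ be the $L^2$-projection onto $E_b$, applied on each fibre. Norms of functions on $X$ are taken with respect to $\omega_X^m\wedge\omega_B^n$.

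\begin{definition}[\cite{DS-osc}]
The form $\omega_X$ is an \emph{optimal symplectic connection} if $p(\eta)=0$.
\end{definition}

We use two standard facts.
\begin{enumerate}[(a)]
\item At a cscK metric, $S(\omega_b+\delta\,dd^c\phi)=S_0-\delta P_b\phi+O(\delta^2)$, where $P_b$ is a multiple of the Lichnerowicz operator. It is real, self-adjoint and strongly elliptic, with kernel $\R\oplus E_b$ \cite[Section 4.1]{szekelyhidi}.
\item For a smooth family of self-adjoint strongly elliptic operators on compact manifolds whose kernels have constant dimension, the projections onto the kernels and the Green operators take smooth families of functions to smooth families \cite[Section 7.1]{kodaira}.
\end{enumerate}

\begin{lemma}\label{lem:metrics}
There are $\phi\in C^\infty(X)$, a function $f\geq0$ in $C^\infty(B)$ and constants $C_j$ such that the forms $\xi_j=j\omega_B+\omega_X+j^{-1}dd^c\phi$, which are K\"ahler for $j\gg0$, satisfy
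$$S(\xi_j)=C_j+j^{-1}\bigl(p(\eta)+f\bigr)+O(j^{-2})$$
uniformly on $X$.
\end{lemma}

\begin{proof}
Let $P$ act as $P_b$ on each fibre, and let $\bar\eta\in C^\infty(B)$ be the fibrewise mean of $\eta$. By (a) and (b), there is a $\phi\in C^\infty(X)$ with $\eta=\bar\eta+p(\eta)+P\phi$.

Put $\omega_{\epsilon,\delta}=\epsilon^{-1}\omega_B+\omega_X+\delta\,dd^c\phi$, and let $g$ be its matrix in coordinates adapted to $\pi$. Multiplying the $n$ base rows of $g$ by $\epsilon$ gives a matrix which is smooth and invertible near $\epsilon=\delta=0$. So $\log(\epsilon^n\det g)$ and $g^{-1}$ extend smoothly to $\epsilon=0$, where $g^{-1}$ becomes the inverse of the vertical block, extended by zero. Thus $S(\omega_{\epsilon,\delta})$ is smooth near $\epsilon=\delta=0$, and at $\epsilon=0$ it is the fibrewise scalar curvature $S_0-\delta P\phi+O(\delta^2)$.

At $\delta=0$ the vertical and horizontal spaces are orthogonal, so
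\begin{align*}
\omega_{\epsilon,0}^N&=\tbinom Nn\epsilon^{-n}\bigl(1+\epsilon\Lambda_B\omega_X+O(\epsilon^2)\bigr)\,\omega_X^m\wedge\omega_B^n,\\
\Ric\omega_{\epsilon,0}&=\rho+\Ric\omega_B-\epsilon\,dd^c\Lambda_B\omega_X+O(\epsilon^2),\\
\Lambda_{\omega_{\epsilon,0}}&=\Lambda_{\scV}+\epsilon\Lambda_B+O(\epsilon^2).
\end{align*}
By \eqref{eq:eta}, $S(\omega_{\epsilon,0})=S_0+\epsilon(S(\omega_B)+\eta)+O(\epsilon^2)$. Taylor's theorem with $\epsilon=\delta=j^{-1}$ now gives
$$S(\xi_j)=S_0+j^{-1}\bigl(S(\omega_B)+\bar\eta+p(\eta)\bigr)+O(j^{-2}).$$
Take $f$ to be $S(\omega_B)+\bar\eta$ minus its minimum.
\end{proof}

\subsection{Fibration degenerations}\label{sec:degenerations}
Choose $r$ large, so that $X$ embeds in the projectivisation of the vector bundle $\pi_*(rH)$. Let $\C^*$ act on $B\times\C$ by scaling the coordinate $\tau$ of $\C$. Let $\E$ be an equivariant coherent sheaf on $B\times\C$, flat over $\C$, with $\E_1\cong\pi_*(rH)$.

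\begin{definition}[\cite{DS}]
The associated \emph{fibration degeneration} is the variety $\X=\overline{\C^*.X}\subset\pr(\E)$, together with the $\Q$-line bundle $\H=\frac1r\scO(1)|_{\X}$.
\end{definition}

For $j\gg0$, the bundle $\L_j=jL+\H$ is relatively ample over $\C$. The action identifies $(\X\setminus\X_0,\H)$ with $(X\times\C^*,H)$. Adding a trivial fibre at infinity gives a compactification $\overline\X\to B\times\pr^1$, on which all intersection numbers involving $\H$ are computed.

From now on $k$ is a large multiple of $r$. We recall the usual description of the weights of a test configuration; see for example \cite{BHJ}. The graded $\C[\tau]$-module $H^0(\X,k\L_j)$ is finitely generated and torsion-free, so has a homogeneous basis
\begin{equation}\label{eq:basis}
\tau^{-\lambda_1}s_1,\ \ldots,\ \tau^{-\lambda_h}s_h,\qquad\lambda_1\geq\cdots\geq\lambda_h,
\end{equation}
where the $s_i$ form a basis of $H^0(X,k(jL+H))$. By relative ampleness, the sections \eqref{eq:basis} generate $k\L_j$ and restrict to a basis of $H^0(\X_0,k\L_j)$, on which $\C^*$ acts with weights $\lambda_i$. Adding to $s_i$ a combination of $s_1,\ldots,s_{i-1}$ changes \eqref{eq:basis} by a unipotent matrix over $\C[\tau]$. By Gram--Schmidt, \emph{the $s_i$ can therefore be taken orthonormal for any given inner product}, as in \cite[Lemma 2]{donaldson}.

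\subsection{Numerical invariants}
The direct image of $k\L_j$ on $\pr^1$ is $\bigoplus\scO(\lambda_i)$, so $\chi(\overline\X,k\L_j)=h+\sum\lambda_i$. By Riemann--Roch,
\begin{align*}
h&=a_0k^N+a_1k^{N-1}+\cdots,& a_0&=(jL+H)^N/N!,\\
\textstyle\sum\lambda_i&=b_0k^{N+1}+b_1k^N+\cdots,& b_0&=\L_j^{N+1}/(N+1)!.
\end{align*}
Since $L^{n+1}=0$, the coefficients are polynomials in $j$ of degree at most $n$, and $a_0$ has degree exactly $n$. The Donaldson--Futaki invariant
$$\DF(\X,\L_j)=\frac{b_0a_1-b_1a_0}{a_0}$$
thus has an expansion \eqref{eq:DF-expansion}, which defines $\W_0$ and $\W_1$. Comparing leading coefficients, as $j\to\infty$ we also have
\begin{equation}\label{eq:averages}
c_j:=\frac{b_0}{a_0}=\frac{\L_j^{N+1}}{(N+1)(jL+H)^N}\ \longrightarrow\ c_\infty:=\frac{\H^{m+1}.L^n}{(m+1)\,H^m.L^n}.
\end{equation}

\begin{definition}[\cite{donaldson,DS}]
The \emph{$L^\infty$-norms} of the test configuration and of the fibration degeneration are
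$$\|(\X,\L_j)\|_\infty=\lim_{k\to\infty}\max_i|\lambda_i/k-c_j|,\qquad\|(\X,\H)\|_\infty=\lim_{j\to\infty}\|(\X,\L_j)\|_\infty.$$
\end{definition}

\begin{lemma}\label{lem:norm}
These limits exist and are finite.
\end{lemma}

\begin{proof}
Let $\F_k$ be the direct image on $B$ of $k\H|_{\X_0}$, and let $\Sigma_k$ be its finite set of weights. For large $k$, the sheaf $\F_k$ is a quotient of $\Sym^{k/r}\E_0$. Once $j$ is so large that $\E_0(jrL)$ is globally generated, so is each weight summand of $\F_k(jkL)$. The set of weights of $H^0(\X_0,k\L_j)=H^0(B,\F_k(jkL))$ is then $\Sigma_k$, independently of $j$. The same surjections show that $\Sigma_{k+k'}\subset\Sigma_k+\Sigma_{k'}$. By subadditivity, $D(x)=\lim_k\max_{\lambda\in\Sigma_k}|\lambda/k-x|$ exists and is finite. As $D$ is $1$-Lipschitz, $D(c_j)\to D(c_\infty)$.
\end{proof}

\section{Proof of semistability}\label{sec:proof}

Fix a fibration degeneration $(\X,\H)$. Both theorems follow from one estimate.

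\begin{theorem}\label{thm:main}
For every fibrewise cscK metric $\omega_X\in c_1(H)$, as $j\to\infty$,
$$-2\,m!\,n!\,(j\W_0+\W_1)\leq\|(\X,\H)\|_\infty\,\|p(\eta)\|_1+o(1).$$
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:semistable} and \ref{thm:bound}]
The right-hand side is bounded in $j$, so $\W_0\geq0$. If $\W_0>0$, then Theorem \ref{thm:bound} holds trivially for $j\geq-\W_1/\W_0$. If $\W_0=0$, the left-hand side is independent of $j$, so the error term can be dropped. This proves Theorem \ref{thm:bound} in this case, and gives $\W_1\geq0$ when $p(\eta)=0$.
\end{proof}

To prove Theorem \ref{thm:main} we first fix $j$ and $k$, then let $k\to\infty$, and only afterwards let $j\to\infty$.

\subsection{An inequality in finite dimensions}
A basis \eqref{eq:basis} determines a K\"ahler metric in $c_1(jL+H)$ and a function on $X$, given in any local trivialisation by
$$\omega_k=\frac1k\,dd^c\log\sum|s_i|^2,\qquad u_k=\frac{\sum(\lambda_i/k)|s_i|^2}{\sum|s_i|^2}.$$

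\begin{lemma}\label{lem:stokes}
For every smooth function $f\geq0$ on $B$,
$$\mathrm{(i)}\ \ \int_X(u_k-c_j)\,\omega_k^N\leq0,\qquad\quad\mathrm{(ii)}\ \ \int_X(u_k-c_\infty)\,f\,\omega_k^m\wedge\omega_B^n\leq0.$$
\end{lemma}

\begin{proof}
Let $(\ell,\nu)$ be either $(N,1)$ or $(m,f\omega_B^n)$. In both cases $\nu$ is a closed semipositive form on $B$, and it pulls back to $\overline\X$. We claim that
\begin{equation}\label{eq:stokes}
(\ell+1)\int_Xu_k\,\omega_k^\ell\wedge\nu\ \leq\ \L_j^{\ell+1}.[\nu].
\end{equation}
By the definition of $c_j$, the first case is (i). In the second case $[\nu]=\bar f\,c_1(L)^n$, where $\bar f$ is the average of $f$. The right-hand side is then
$$\bar f\,\H^{m+1}.L^n=(m+1)\,c_\infty\,\bar f\,H^m.L^n=(m+1)\,c_\infty\int_X\omega_k^m\wedge\nu,$$
which gives (ii).

To prove \eqref{eq:stokes}, give $k(jL+H)$ the hermitian metric for which $\sum|s_i|^2=1$. Its curvature is $\alpha=k\omega_k$. On $X\times\C^*$ put
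$$\psi=\log\sum|\tau|^{-2\lambda_i}|s_i|^2.$$
Then $e^{-\psi}|\cdot|^2$ is the Fubini--Study metric on $k\L_j$ defined by the generating sections \eqref{eq:basis}, so it extends across $\X_0$ with semipositive curvature. Let $\chi(\tau)$ be a cut-off function equal to $1$ for $|\tau|\leq2$ and to $0$ near infinity. The form $\Omega=\alpha+dd^c(\chi\psi)$ extends smoothly to a resolution of $\overline\X$, represents $c_1(k\L_j)$, and is semipositive where $|\tau|\leq1$. Moreover $\alpha^{\ell+1}\wedge\nu=0$, as it is a form of degree $2N+2$ pulled back from $X$. By Stokes' theorem,
\begin{align*}
(k\L_j)^{\ell+1}.[\nu]&\geq\int_{|\tau|\geq1}(\Omega^{\ell+1}-\alpha^{\ell+1})\wedge\nu\\
&=-\int_{X\times S^1}d^c\psi\wedge\sum_{a=0}^{\ell}\Omega^a\wedge\alpha^{\ell-a}\wedge\nu,
\end{align*}
where $S^1=\{\tau=e^{i\theta}\}$ is oriented by $d\theta$.

The function $\psi$ vanishes on $X\times S^1$. At points of this hypersurface we therefore have $d\psi=-ku_k\,d\log|\tau|^2$, and so $d^c\psi=-ku_k\,d\theta/2\pi$. The restriction of $\Omega$ to $X\times S^1$ is then $\alpha-k\,du_k\wedge d\theta/2\pi$, whose second term disappears on wedging with $d^c\psi$. Hence the last expression equals $(\ell+1)\int_Xku_k\,\alpha^\ell\wedge\nu$. Dividing by $k^{\ell+1}$ gives \eqref{eq:stokes}.
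\end{proof}

\subsection{Bergman kernels}
We now let $k\to\infty$, using the expansion of Tian, Catlin, Zelditch and Lu.

\begin{theorem}[{\cite{zelditch,lu}; see \cite[Theorem 7.4]{szekelyhidi}}]\label{thm:bergman}
Let $A\to X$ be a hermitian line bundle whose curvature $\omega\in c_1(A)$ is K\"ahler. Let $s_i$ be a basis of $H^0(X,kA)$ which is orthonormal with respect to the induced hermitian metric and the volume form $\omega^N/N!$. Then, in $C^2(X)$,
$$\beta_k:=k^{-N}\sum|s_i|^2=1+\frac{S(\omega)}{2k}+O(k^{-2}).$$
\end{theorem}

The function $v$ below plays the part of the initial velocity of a geodesic ray, and (ii) is modelled on the slope inequality for the Mabuchi functional \cite{BB}. No geodesics are needed to construct it.

\begin{proposition}\label{prop:velocity}
Fix $j\gg0$ and a K\"ahler metric $\omega\in c_1(jL+H)$. There is a $v\in L^\infty(X)$ such that, for every constant $C$ and every smooth $f\geq0$ on $B$,
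\begin{enumerate}[(i)]
\item $\|v\|_\infty\leq\|(\X,\L_j)\|_\infty$;
\item $\displaystyle-2\DF(\X,\L_j)\leq\int_Xv\,(S(\omega)-C)\,\frac{\omega^N}{N!}$;
\item $\displaystyle\int_Xvf\,\omega^m\wedge\omega_B^n\leq(c_\infty-c_j)\int_Xf\,\omega^m\wedge\omega_B^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $dV=\omega^N/N!$. Choose a hermitian metric on $jL+H$ with curvature $\omega$, and for each $k$ take the $s_i$ in \eqref{eq:basis} to be $L^2$-orthonormal. By Theorem \ref{thm:bergman},
\begin{equation}\label{eq:close}
\omega_k=\omega+k^{-1}dd^c\log\beta_k=\omega+O(k^{-2}).
\end{equation}
At each point, $v_k=u_k-c_j$ is a convex combination of the numbers $\lambda_i/k-c_j$. So the $v_k$ are uniformly bounded, and a subsequence converges weak-$*$ in $L^\infty(X)$ to a function $v$ satisfying (i). Passing to the limit in Lemma \ref{lem:stokes}(ii) gives (iii).

For (ii), orthonormality gives
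$$k\int_Xv_k\beta_k\,dV=k^{-N}\Bigl(\sum\lambda_i-kc_jh\Bigr)=b_1-\frac{b_0a_1}{a_0}+O(k^{-1}).$$
Inserting the expansion of $\beta_k$, this becomes
\begin{equation}\label{eq:trace}
k\int_Xv_k\,dV+\frac12\int_Xv_kS(\omega)\,dV=-\DF(\X,\L_j)+O(k^{-1}).
\end{equation}
By Lemma \ref{lem:stokes}(i) and \eqref{eq:close}, the first term is bounded above by $O(k^{-1})$. In the limit we obtain (ii) with $C=0$. Dividing \eqref{eq:trace} by $k$ shows that $\int_Xv\,dV=0$, so (ii) holds for all $C$.
\end{proof}

\subsection{The adiabatic limit}
Proposition \ref{prop:velocity} contains no error terms. We may therefore vary $j$ without any uniformity in the Bergman kernel expansion.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\xi_j$, $f$ and $C_j$ from Lemma \ref{lem:metrics}, and let $v^{(j)}$ be the function which Proposition \ref{prop:velocity} associates to $\omega=\xi_j$. By part (i) and Lemma \ref{lem:norm},
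$$\|v^{(j)}\|_\infty\leq\|(\X,\H)\|_\infty+o(1),$$
and in particular these functions are uniformly bounded. Put $d\sigma=\omega_X^m\wedge\omega_B^n$. Then
$$\frac{\xi_j^N}{N!}=\frac{j^n}{m!\,n!}\bigl(1+O(j^{-1})\bigr)d\sigma,\qquad\xi_j^m\wedge\omega_B^n=\bigl(1+O(j^{-1})\bigr)d\sigma.$$
Apply part (ii) with $C=C_j$, and multiply by $m!\,n!\,j^{1-n}$. By \eqref{eq:DF-expansion} and Lemma \ref{lem:metrics},
\begin{equation}\label{eq:final}
-2\,m!\,n!\,(j\W_0+\W_1)\leq\int_Xv^{(j)}p(\eta)\,d\sigma+\int_Xv^{(j)}f\,d\sigma+O(j^{-1}).
\end{equation}
The first integral is at most $\|(\X,\H)\|_\infty\|p(\eta)\|_1+o(1)$. By part (iii), the second is at most $(c_\infty-c_j)\int_Xf\,d\sigma+O(j^{-1})$, which tends to zero by \eqref{eq:averages}.
\end{proof}

This completes the proofs of Theorems \ref{thm:semistable} and \ref{thm:bound}. We close with two comments on the latter.

\begin{remark}
The extension to other norms, left open in \cite[Section 4.3]{DS}, follows from the same argument. For $1\leq q<\infty$ put
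$$\|(\X,\H)\|_q^q=\limsup_{j\to\infty}\ \limsup_{k\to\infty}\ \frac{m!\,n!}{j^nk^N}\sum|\lambda_i/k-c_j|^q.$$
By convexity, $|v_k|^q\beta_k\leq k^{-N}\sum|\lambda_i/k-c_j|^q|s_i|^2$. Integrating, and using weak lower semicontinuity of the $L^q$-norm, gives $\limsup_j\|v^{(j)}\|_q\leq\|(\X,\H)\|_q$. H\"older's inequality in \eqref{eq:final} then proves Theorem \ref{thm:bound} with left-hand side $\|(\X,\H)\|_q\|p(\eta)\|_{q'}$, where $1/q+1/q'=1$.
\end{remark}

\begin{example}\label{ex:threshold}
No single $j$ serves for all degenerations in Theorem \ref{thm:bound}. Let $X=\pr^1\times\pr^1\to B=\pr^1$, with coordinate $z$ on the fibre and $y$ on the base. Let $L=\scO(1)$, and let $H$ be the pullback of $\scO(2)$ from the fibre. The pullback of the round metric on the fibre has $\eta=0$.

The bundle $\pi_*H$ is trivial, with basis $z^{-1},1,z$. Let $\mathfrak m=(y,\tau)$ be the ideal of the origin in $B\times\C$, and for an integer $d\geq1$ consider the subsheaf
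$$\E=(\tau^d)\,z^{-1}\oplus\mathfrak m^d\oplus(\tau^d)\,z\ \subset\ \pi_*H\otimes\scO_{B\times\C}.$$
It is equivariant and flat over $\C$. The degeneration $\X$ is the relative Proj of the algebra generated by $\E$, whose part of degree $k$ is $\bigoplus_{|a|\leq k}\tau^{d|a|}\mathfrak m^{d(k-|a|)}z^a$. So the section $z^ay^b$, for $|a|\leq k$ and $0\leq b\leq jk$, has weight $-\max\{d|a|,dk-b\}$. For $j>d$, summing gives $h=(2k+1)(jk+1)$ and
$$-\sum\lambda_i=dk(k+1)(jk+1)+\frac{d^2(2k^3+k)}6+\frac{dk^2}2.$$
Hence
$$\DF(\X,\L_j)=\frac d2\,j+\Bigl(\frac d2-\frac{d^2}6\Bigr)-\frac{d^2}{3j},\qquad\|(\X,\H)\|_\infty=\frac d2.$$
Thus $(j\W_0+\W_1)/\|(\X,\H)\|_\infty=j+1-d/3$. For each fixed $j$ this is unbounded below as $d$ varies, although $p(\eta)=0$.
\end{example}

\end{document}
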